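\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\least}{least}

\title{Rows, Kernels, and Orbits of an Automatic Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Allouche, Rampersad, and Shallit
that the least element, in lexicographic order, of the orbit closure of a
$k$-automatic sequence is again $k$-automatic. We write the sequence in
columns of height $k^e$ and observe that a repeated row never decides a
lexicographic comparison. No nondeterministic automata, logic, or morphisms
are needed. The proof shows that an automaton with $m$ states yields one
with at most $6m(2m)!$ states, and it also gives the corresponding results
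on continued fractions.
\end{abstract}

\section{Introduction}
\label{intro-sec}

Fix an integer $k \geq 2$ and a finite, totally ordered alphabet $\Delta$.
A sequence ${\bf a} = (a_n)_{n \geq 0}$ over $\Delta$ is
{\it $k$-automatic} if some deterministic finite automaton with output
(DFAO) returns $a_n$ whenever it reads a base-$k$ representation of $n$.
The least significant digit is read first, and leading zeros are allowed.
The {\it $k$-kernel} of $\bf a$ is the set of subsequences
$$ \{ (a_{k^e n + s})_{n \geq 0} \ : \ e \geq 0,\ 0 \leq s < k^e \}. $$
For example, the $2$-kernel of the Thue-Morse sequence
${\bf t} = {\tt 01101001} \cdots$ consists of $\bf t$ and its complement
$\overline{\bf t}$.

We use the classical fact that a sequence is $k$-automatic if and only if
its $k$-kernel is finite \cite{Eilenberg}, \cite[Thm.~6.6.2]{AS}. Its
proof is brief. Given a DFAO for $\bf a$, the subsequence
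$(a_{k^e n+s})_{n \geq 0}$ depends only on the state reached after reading
the $e$ digits of $s$. Conversely, a finite kernel is the state set of a
DFAO for $\bf a$: start at $\bf a$, move from $\bf f$ to
$(f_{kn+d})_{n \geq 0}$ on the digit $d$, and give $\bf f$ the output
$f_0$. Thus the size of the kernel is the least possible number of states.

Let $\sigma$ be the shift, $\sigma {\bf a} = (a_{n+1})_{n \geq 0}$. The
{\it orbit closure} of $\bf a$ is the closure of
$\{ \sigma^n {\bf a} : n \geq 0 \}$ in the product topology. Like every
nonempty closed set of sequences, it has a lexicographically least element,
found by making each letter in turn as small as possible. We call this
element $\least({\bf a})$. For instance,
$\least({\bf t}) = \sigma \overline{\bf t}$ (see \cite{ACS}), and Currie
\cite{Currie} determined $\least({\bf a})$ for the Rudin-Shapiro sequence.

Allouche, Rampersad, and Shallit \cite[Thm.~6]{ARS} proved that
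$\least({\bf a})$ is $k$-automatic whenever $\bf a$ is. Following a method
of Lehr \cite{Lehr}, they build a chain of seven automata, which guess
indices, add and compare them digit by digit, and pass three times through
the subset construction. It was later recognized \cite[\S 2]{CRS} that this
method is an instance of the B\"uchi-Bruy\`ere theorem \cite{BHMV}. The
shortest earlier proof we know of therefore describes the $i$th letter of
$\least({\bf a})$ by a first-order formula and then cites that theorem; see
\cite{Shallit} for the method, and \cite[\S 3.10]{DMSS} for its use on the
orbit closure of the Fibonacci word. The citation is short, but it stands
for the same constructions: automata for addition, projection, padding with
zeros, and determinization.

In Section~\ref{orbit} we prove the theorem from the kernel criterion
alone, using one elementary lemma. In Section~\ref{computing} we read off a
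bound of $2^{O(m \log m)}$ states, where $m$ is the number of states for
$\bf a$; a direct estimate of the construction in \cite{ARS} is triply
exponential. We also show there that the automaton can be computed, so the
constructive content of the original proof is retained. In
Section~\ref{cf} we recover the extensions in \cite[\S 5]{ARS} to other
orders, to the reverse orbit closure, and to continued fractions. The
decision procedures of \cite{ARS} for periodicity and repetitions are
separate results, and are not treated here.

The closest earlier argument is that of Currie, Rampersad, Saari, and
Zamboni \cite[\S 3]{CRSZ}, who show that extremal words of certain morphic
words are morphic. They pull the lexicographic order back through a
morphism and use the fact that an alphabet has only finitely many
orderings. The idea of reducing to a finite list of minimization problems
is theirs. Their argument requires that the images of words beginning with
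different letters can be told apart, which may fail for a coding. In effect
we order the members of the kernel instead of the letters, and then no such
hypothesis is needed. For a description of all the automatic sequences in
the orbit closure, see Krawczyk \cite{Krawczyk}. We use no result from
these papers.

\section{The orbit closure}
\label{orbit}

An {\it array} of height $h \geq 1$ is a sequence over the alphabet
$\Delta^h$, whose letters we draw as columns. It has $h$ {\it rows}, each a
sequence over $\Delta$. We order $\Delta^h$ lexicographically, so that
$\least(A)$ is defined for an array $A$ as for any other sequence. Two
arrays are thus compared at their first differing entry, where the columns
are read from left to right, and each column from top to bottom.

\begin{lemma}
\label{rows}
Let $A'$ be obtained from an array $A$ by deleting every row that equals a
row above it. Then $\least(A)$ and $\least(A')$ have the same set of rows.
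\end{lemma}

\begin{proof}
For $Y$ in the orbit closure of $A$, let $Y'$ be the result of deleting the
rows in those same positions. The map $Y \mapsto Y'$ is continuous and
commutes with $\sigma$, so by compactness it maps the orbit closure of $A$
onto that of $A'$.

Every column of $Y$ is a column of $A$. Hence each deleted row of $Y$ is a
copy of a retained row above it, in a position that does not depend on $Y$.
So $Y$ and $Y'$ have the same set of rows. Also, the first difference
between two such arrays never lies in a deleted row, so $Y \mapsto Y'$
preserves order. It therefore sends $\least(A)$ to $\least(A')$.
\end{proof}

\begin{theorem}
\label{main}
If $\bf a$ is $k$-automatic, then so is ${\bf b} = \least({\bf a})$.
\end{theorem}

\begin{proof}
The set
$$ F = \{ (a_{k^e n + j})_{n \geq 0} \ : \ e \geq 0,\ 0 \leq j < 2k^e \} $$
is finite, since it consists of the members $\bf f$ of the kernel of
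$\bf a$ and the sequences $\sigma {\bf f}$. So there are only finitely many
arrays $A$ whose rows are distinct members of $F$. Let $R$ be the finite
set of all rows of the corresponding arrays $\least(A)$. By
Lemma~\ref{rows}, if $A$ is an array of {\it any} height with rows in $F$,
then the rows of $\least(A)$ lie in $R$. We show that $R$ contains the
kernel of $\bf b$.

Fix $h = k^e$. Write a sequence $\bf x$ in columns of height $h$, obtaining
the array $\Phi({\bf x})$ with rows $(x_{hn+s})_{n \geq 0}$,
$0 \leq s < h$. The map $\Phi$ is an order-preserving homeomorphism, and
$\Phi(\sigma^h {\bf x}) = \sigma \Phi({\bf x})$.

The orbit of $\bf a$ is the union of the $h$ sets
$\{ \sigma^{hn+r} {\bf a} : n \geq 0 \}$, $0 \leq r < h$. Hence $\bf b$
lies in the closure of one of them, and is the least element of that
closure. Applying $\Phi$, we get
$$ \Phi({\bf b}) = \least(\Phi(\sigma^r {\bf a}))
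   \quad \text{for some $r$ with $0 \leq r < h$.} $$
The rows of $\Phi(\sigma^r {\bf a})$ are the sequences
$(a_{hn+r+s})_{n \geq 0}$, which lie in $F$ because $r+s < 2h$. So the rows
$(b_{k^e n+s})_{n \geq 0}$ of $\Phi({\bf b})$ lie in $R$. Since $e$ was
arbitrary, the kernel of $\bf b$ is finite.
\end{proof}

\begin{example}
Let ${\bf a} = {\bf t}$. Since
${\bf b} = \sigma \overline{\bf t} = \lim_{j \to \infty} \sigma^{2^j+1} {\bf t}$,
we can take $r = 1$ for every $h = 2^e \geq 2$. For $h = 4$ the two arrays
are
$$
\Phi(\sigma {\bf t}) =
\begin{pmatrix}
1&0&0&1&\cdots\\ 1&0&0&1&\cdots\\ 0&1&1&0&\cdots\\ 1&1&0&1&\cdots
\end{pmatrix},
\qquad
\Phi({\bf b}) =
\begin{pmatrix}
0&1&1&0&\cdots\\ 0&1&1&0&\cdots\\ 1&0&0&1&\cdots\\ 0&0&1&0&\cdots
\end{pmatrix}.
$$
For every $h = 2^e \geq 4$, deleting the repeated rows of
$\Phi(\sigma {\bf t})$ leaves the same three rows
$\overline{\bf t}, {\bf t}, \sigma {\bf t}$, in that order. Accordingly,
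$\Phi({\bf b})$ always has the same set of rows
$\{ {\bf t}, \overline{\bf t}, {\bf b} \}$. This set is the $2$-kernel of
$\bf b$.
\end{example}

\section{Computing the automaton}
\label{computing}

The proof of Theorem~\ref{main} bounds the size of an automaton for
$\bf b$, and a bound is enough to find one.

\begin{corollary}
\label{effective}
If $\bf a$ is generated by a DFAO with $m$ states, then
${\bf b} = \least({\bf a})$ is generated by a DFAO with at most
$C = 6m(2m)!$ states, which can be computed from the given one.
\end{corollary}

\begin{proof}
Put $N = |F| \leq 2m$. The number of arrays whose rows are distinct members
of $F$ is $\sum_{j=1}^N N!/(N-j)! < 3 \cdot N!$, and each has at most $N$
rows. Hence $|R| \leq C$, and the bound follows from the kernel criterion.

Next we compute the terms of $\bf b$. Let $v(n) = (f_n)_{{\bf f} \in F}$.
This vector takes at most $D = |\Delta|^{2m}$ values. If ${\bf f} \in F$
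and $0 \leq d < k$, then $(f_{kn+d})_{n \geq 0} \in F$, because
$dk^e + j < 2k^{e+1}$ for $j < 2k^e$. So $v(kn+d)$ depends only on $v(n)$
and $d$. Each of the increasing sets $V_i = \{ v(n) : n < k^i \}$ thus
determines the next by a fixed rule, and so $V_D$ contains every value of
$v$. Now for fixed $e$, the length-$k^e$ factor of $\bf a$ at position
$k^e n + r$, $0 \leq r < k^e$, depends only on $r$ and $v(n)$. Every factor
of this length therefore occurs at a position less than $k^{e+D}$, and we
can compute the least one. It is the length-$k^e$ prefix of $\bf b$.

Finally, search the DFAOs with at most $C$ states for one that returns the
correct term of $\bf b$ on every input of length less than $C^2$. The
search succeeds, since a correct DFAO of this size exists. The DFAO found
is correct on all inputs: its product with a correct one has at most $C^2$
states, so a disagreement would already occur on an input of length less
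than $C^2$.
\end{proof}

\section{Continued fraction expansions}
\label{cf}

Lemma~\ref{rows} concerns only where the first difference occurs, and not
how it is resolved. So the proof applies equally to orders that vary with
the position. Let $\psi = (\psi_i)_{i \geq 0}$ be a sequence of
permutations of $\Delta$. Write ${\bf x} <_\psi {\bf y}$ if
$\psi_i(x_i) < \psi_i(y_i)$ at the first index $i$ with $x_i \neq y_i$. As
before, every nonempty closed set has a least element for this order.

We can also vary the set. Below, a {\it limit point} is the limit of a
subsequence as $n \to \infty$. Let $X({\bf a})$ denote one of the following
nonempty closed sets:
\begin{itemize}
\item[(a)] the orbit closure of $\bf a$;
\item[(b)] the set of limit points of the sequences $\sigma^n {\bf a}$;
\item[(c)] the set of limit points of the words $a_n a_{n-1} \cdots a_0$,
called the {\it reverse orbit closure} in \cite{ARS}.
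\end{itemize}

\begin{theorem}
\label{general}
If $\bf a$ and $\psi$ are $k$-automatic, then in each of the three cases
the $<_\psi$-least element $\bf b$ of $X({\bf a})$ is $k$-automatic.
\end{theorem}

\begin{proof}
We follow Section~\ref{orbit}, but now each row position of an array $A$
carries a {\it label}, which is a member of the kernel of $\psi$. The
labels order the arrays of the same height as $A$: if the first difference
is in row $s$ and column $n$, compare the two entries after applying the
$n$th permutation in the label of row $s$. Let $\least(A)$ now mean the
least element of $X(A)$ for this order.

Delete each row of $A$ that equals a row above it, whatever their labels,
and delete its label with it. Deletion acts column by column, so by
compactness it maps $X(A)$ onto $X(A')$. Every column of a member of $X(A)$
is a column of $A$. Hence the second paragraph of the proof of
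Lemma~\ref{rows} applies unchanged, and the lemma still holds. There are
finitely many labeled arrays whose rows are distinct members of $F$. So
again a finite set $R$ contains all rows of $\least(A)$, for all labeled
arrays $A$ with rows in $F$.

Fix $h = k^e$, and give row $s$ the label $(\psi_{hn+s})_{n \geq 0}$. Then
$\Phi$ carries $<_\psi$ to the order defined by these labels. For
$0 \leq r < h$, let $A_r$ be the array whose row $s$, $0 \leq s < h$, is
$$ (a_{hn+r+s})_{n \geq 0} \ \text{ in cases (a) and (b)}, \qquad
   (a_{hn+r+h-1-s})_{n \geq 0} \ \text{ in case (c)}. $$
All these rows lie in $F$. In cases (a) and (b) we have
$\Phi(\sigma^{hn+r} {\bf a}) = \sigma^n A_r$. In case (c), the word
$a_{hn+r+h-1} \cdots a_0$, written in columns of height $h$, begins with
columns $n, n-1, \ldots, 0$ of $A_r$. Sorting the indices by their residue
modulo $h$, we get in all cases
$$ \Phi(X({\bf a})) = X(A_0) \cup \cdots \cup X(A_{h-1}). $$
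Thus $\Phi({\bf b}) = \least(A_r)$ for some $r$, and the kernel of $\bf b$
is contained in $R$.
\end{proof}

Call a continued fraction $k$-automatic if its partial quotients take
finitely many values and form a $k$-automatic sequence.

\begin{corollary}
Let $\alpha = [a_0, a_1, \ldots]$ be an irrational number with a
$k$-automatic continued fraction and convergents $p_n/q_n$. Then the
$\liminf$ and the $\limsup$ of each of
$$ [a_n, a_{n+1}, \ldots], \qquad q_n/q_{n-1}, \qquad p_n/p_{n-1} $$
have $k$-automatic continued fractions.
\end{corollary}

\begin{proof}
Let $\psi_i$ be the identity for even $i$, and the order-reversing
permutation for odd $i$. On sequences of positive partial quotients, the
map ${\bf x} \mapsto [x_0, x_1, \ldots]$ is continuous, and increasing for
$<_\psi$. It sends the set (b) onto the set of limit points of
$[a_n, a_{n+1}, \ldots]$, and the set (c) onto the set of limit points of
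$q_n/q_{n-1} = [a_n, \ldots, a_1]$. So Theorem~\ref{general} gives the
result for these two lower limits. For the upper limits, exchange even and
odd in the definition of $\psi$. Finally, $p_n/p_{n-1}$ has the same limit
points as $q_n/q_{n-1}$, since their quotient tends to $\alpha/\alpha = 1$.
\end{proof}

\end{document}
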